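# A cubic barrier for exit times of symmetric jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the exit-time theorem of Bass, Kassmann and Kumagai. We compare the Laplace transform of the exit time with the cube of the distance function, using one energy estimate and one differential inequality. The proof needs no heat kernel, auxiliary process or iteration, and it improves a power in the original bound to a logarithm. We then derive the regularity and convergence theorems of the same paper.

## 1. Results and background

Let $J\ge0$ be symmetric and measurable on $\mathbb R^d\times\mathbb R^d$. As in [BKK], assume for some $\beta_1,\beta_2\in(0,2)$ and positive $\kappa_i$ that
$$
\frac{\kappa_1}{|x-y|^{d+\beta_1}}\le J(x,y)\le \frac{\kappa_2}{|x-y|^{d+\beta_2}}\quad(|x-y|\le1),\qquad \int_{|x-y|>1}J(x,y)\,dy\le\kappa_3. \tag{1}
$$
Put
$$\mathcal E(f,g)=\iint (f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,\qquad \mathcal E(f)=\mathcal E(f,f).$$
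The domain $\mathcal F$ is the closure of the compactly supported Lipschitz functions in the norm $(\mathcal E(f)+\|f\|_2^2)^{1/2}$. The associated Hunt process $X$ is determined outside a properly exceptional set $\mathcal N$. We fix $\mathcal N$ in §2, independently of all balls and times.

Write $\tau_D=\inf\{t\ge0:X_t\notin D\}$, $\omega=|B(0,1)|$, and
$$L_1(x,r)=\int_{|x-y|\ge r}J(x,y)\,dy,\qquad L_2(x,r)=\int_{|x-y|\le r}|x-y|^2J(x,y)\,dy.$$

**Theorem 1.** *Let $x_0\notin\mathcal N$, $r,\kappa>0$ and $\alpha\in(0,2)$. Suppose that for every $x\in B(x_0,r)$,*
$$L_1(x,r)\le T,\qquad r^{-2}L_2(x,r)\le M,\qquad J(x,y)\ge\kappa|x-y|^{-d-\alpha}\ \text{ for } |x-y|<r.$$
*Then for all $t>0$,*
$$\mathbb P^{x_0}(\tau_{B(x_0,r)}\le t)\le C(d,\alpha)\,t\,\Lambda,\qquad \Lambda=T+M\log(e+Mr^\alpha/\kappa).$$

This contains the main estimate of [BKK], on which the other results of that paper rest.

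**Corollary 2** ([BKK, Theorem 2.1]). *Let $r\in(0,1)$ and suppose that*
$$J(x,y)\ge\kappa|x-y|^{-d-\alpha}\qquad\text{for }x,y\in B(z_0,3r). \tag{2}$$
*Define*
$$L(z_0,r)=\sup_{x\in B(z_0,3r)}L_1(x,r)+\sup_{x\in B(z_0,3r)}\ \sup_{s\le r}s^d\,[s^{-2}L_2(x,s)]^{(d+\alpha)/\alpha}.$$
*Then $\mathbb P^x(\tau_{B(x,r)}<t)\le C(d,\alpha,\kappa)\,t\,L(z_0,r)$ for all $x\in B(z_0,r)\setminus\mathcal N$ and $t>0$.*

*Proof.* Apply Theorem 1 with $T$ and $M$ the suprema of $L_1(\cdot,r)$ and $r^{-2}L_2(\cdot,r)$ over $B(z_0,3r)$. By (2), $Mr^\alpha\ge\kappa d\omega/2$. Hence
$$\Lambda\le T+CM(Mr^\alpha)^{d/\alpha}=T+Cr^dM^{(d+\alpha)/\alpha}\le CL(z_0,r).\qquad\square \tag{3}$$

The proof in [BKK] also discards an exceptional set. Remark (a) in §2 shows that we cover every starting point covered there.

### Previous proofs

The proof in [BKK] modifies and truncates $J$. It bounds the truncated heat kernel by a Nash inequality and Davies' method [CKS]. It restores the large jumps by a result of [BGK], passes to exit times by a lemma of [BBCK], and returns to $X$ by Meyer's construction.

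Later work treats upper and lower bounds governed by a common scale function. Chen, Kumagai and Wang [CKW] and Grigor'yan, Hu and Hu [GHH1, GHH2] work on general metric measure spaces. They use De Giorgi iteration to obtain a survival estimate, and then upgrade it using truncated forms. Kassmann and Weidner [KW] replace Davies' method by Aronson's, again working with truncated heat kernels.

### What is new

The new contributions are the direct proof in §2 and the logarithmic bound, which replaces the factor $(Mr^\alpha)^{d/\alpha}$. I have not found either in the literature.

The ingredients have classical origins. Level-set truncation is due to De Giorgi and Stampacchia; for its differential-inequality form see [LU, Chapter II]. Step 2 below is an elementary argument of Savin and Valdinoci; see [DPV, §6]. Barriers are standard when the generator acts on smooth functions [BL], which it need not do here.

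Sections 3 and 4 prove the other two results of [BKK]. They streamline known schemes and are not used in the proof of Theorem 1.

### Standard facts

The proof of Theorem 1 uses only the following facts about regular Dirichlet forms [FOT, §§1.4, 2.1, 4.1–4.4]. For a ball $D$, let $\mathcal F_D$ consist of the elements of $\mathcal F$ vanishing quasi-everywhere (q.e.) off $D$.

* If $v\in\mathcal F_D$ and $c\ge0$, then $(v-c)^+\in\mathcal F_D$.
* For $\lambda>0$, the function $u(x)=\mathbb E^x\int_0^{\tau_D}e^{-\lambda s}ds$ is quasi-continuous and lies in $\mathcal F_D$. It satisfies $\mathcal E(u,v)+\lambda\int uv=\int v$ for $v\in\mathcal F_D$.
* An a.e. upper bound for a quasi-continuous function on an open set holds q.e. there. A countable union of sets of zero capacity lies in a properly exceptional set.

## 2. Proof of Theorem 1

Put $\nu=\alpha/d<2$ and $\ell=\log(e+Mr^\alpha/\kappa)\ge1$, so that $\Lambda=T+M\ell$. A constant $K=K(d,\alpha)\ge288$ will be chosen in Step 3.

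Fix $\lambda>K\Lambda$ and a ball $D$ with $B(x_0,r/2)\subset D\subset B(x_0,r)$. The function $h(x)=\mathbb E^xe^{-\lambda\tau_D}=1-\lambda u(x)$ takes values in $[0,1]$ and satisfies
$$\mathcal E(h,v)+\lambda\int hv=0\qquad(v\in\mathcal F_D). \tag{4}$$
Define the barrier $\psi$ by
$$\varepsilon=(K\Lambda/\lambda)^{1/3}<1,\qquad \rho(x)=\min\bigl\{1,\max\{\varepsilon,\,2|x-x_0|/r\}\bigr\},\qquad\psi=\rho^3.$$
We shall prove that **$h\le2\psi$ almost everywhere.**

For $k\in[1,2]$, let $v=v_k=(h-k\psi)^+$ and $A=A_k=\{v>0\}$. Then $A\subset B(x_0,r/2)$. Also $v\in\mathcal F_D$, because $h-k\psi=[k(1-\psi)-\lambda u]-(k-1)$.

**Step 1. The energy estimate.** Since $(a^+-b^+)^2\le(a-b)(a^+-b^+)$, we have $\mathcal E(v)\le\mathcal E(h-k\psi,v)$. Since $h\ge v+\psi$ on $A$, equation (4) gives
$$\mathcal E(v)+\lambda\int v^2+\lambda\int\psi v\le-k\,\mathcal E(\psi,v). \tag{5}$$

Consider a pair $(x,y)$ with $w:=v(x)-v(y)>0$. Then $x\in A$ and $w\le v(x)$. Put $\delta=|x-y|/r$. The identity
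$$b^3-a^3=3a^2(b-a)+(b+2a)(b-a)^2$$
shows that $\psi(y)-\psi(x)\le6\rho(x)^2\delta+12\delta^2$. Therefore
$$
k(\psi(y)-\psi(x))\,w\le
\begin{cases}\frac12w^2+72\rho(x)^4\delta^2+24\,\delta^2v(x),&\delta<1,\\[2pt] 2v(x),&\delta\ge1.\end{cases}
$$
Integrate against $2J(x,y)$ over these pairs. By symmetry,
$$-k\,\mathcal E(\psi,v)\le\tfrac12\mathcal E(v)+144M\int_A\rho^4+48\Lambda\int v.$$
Now $48\Lambda\le\frac12\lambda\varepsilon^3\le\frac12\lambda\psi$ and $\rho^4\le\varepsilon^{-2}\psi^2$. So (5) yields
$$\mathcal E(v)+\lambda\int v^2+\lambda\int\psi v\le288M\varepsilon^{-2}\int_A\psi^2. \tag{6}$$

**Step 2. The lower bound on $J$.** Let $V=\frac12\omega r^d\ge|A|$ and $s=r(|A|/V)^{1/d}\le r$. A ball of radius $s$ has volume $2|A|$, so at least half of it lies outside $A$. If $|A|>0$, it follows that
$$\mathcal E(v)\ge2\int_Av(x)^2\int_{B(x,s)\setminus A}J(x,y)\,dy\,dx\ge\kappa\omega s^{-\alpha}\int v^2.$$
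In all cases, then,
$$\int v^2\le\frac{r^\alpha}{\kappa\omega}\Bigl(\frac{|A|}V\Bigr)^{\nu}\mathcal E(v). \tag{7}$$

**Step 3. A differential inequality.** Set
$$G(k)=\frac1V\int\psi v_k,\qquad m(k)=\frac1V\int_{A_k}\psi^2.$$
Then $0\le G\le1$. By Fubini's theorem, $G$ is Lipschitz and $G'=-m$ a.e.

We have two bounds:
$$G\le\frac{288}{K\ell}\,\varepsilon\,m,\qquad\qquad G^2\le\frac{288e^\ell}{\omega}\,\varepsilon^{-14}m^{2+\nu}. \tag{8}$$
The first follows from (6) and $\lambda\varepsilon^3\ge KM\ell$. For the second, start from the Cauchy–Schwarz inequality $G^2\le mV^{-1}\int v^2$. Then apply (7) and (6), using $|A|/V\le\varepsilon^{-6}m$ and $\nu<2$.

Raise the first bound to the power $14\ell$ and multiply by the second. The resulting power of $\varepsilon$ is at most $1$ and can be dropped. With $q=14\ell+2+\nu\le18\ell$, we get
$$G^{q-\nu}\le\frac{288e^\ell}{\omega}\Bigl(\frac{288}{K\ell}\Bigr)^{14\ell}m^q.$$
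Take $q$-th roots and put $\theta=\nu/q\ge\nu/(18\ell)$. Since $14\ell/q\ge\frac12$ and $\ell^{(2+\nu)/q}\le\ell^{1/\ell}\le2$,
$$G^{1-\theta}\le C_dK^{-1/2}\ell^{-1}m,$$
where $C_d$ depends only on $d$. Choose $K$ so that $C_dK^{-1/2}\le\nu/18$. Then $G^{1-\theta}\le-\theta G'$ a.e.

If $G(2)>0$, this says that $(G^\theta)'\le-1$ a.e. on $[1,2]$. Hence $G(2)^\theta\le G(1)^\theta-1\le0$, a contradiction. Thus $G(2)=0$, that is, $h\le2\psi$ a.e.

**Step 4. Conclusion.** Take $\lambda$ rational and $D$ with rational centre and radius. There are only countably many such functions $h$. We can therefore fix $\mathcal N$ so that, off $\mathcal N$, each of them is bounded on every rational ball by its essential supremum on that ball. Since $\psi=\varepsilon^3$ near $x_0$, we obtain $h(x_0)\le2K\Lambda/\lambda$.

Given $t>0$, choose a rational $\lambda\in[1/(2t),1/t]$. If $\lambda>K\Lambda$, then
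$$\mathbb P^{x_0}(\tau_{B(x_0,r)}\le t)\le\mathbb P^{x_0}(\tau_D\le t)\le e^{\lambda t}h(x_0)\le4eK\,t\Lambda.$$
Otherwise $2Kt\Lambda\ge1$ and the same bound is trivial. $\square$

**Remarks.**

(a) The estimate also holds at every $x_0$ from which the laws of $X_s$, $s>0$, have densities. These are the starting points used in [BKK]. Indeed, the Markov property and the a.e. bound give
$$h(x_0)\le\mathbb P^{x_0}(\tau_D\le s)+2\,\mathbb E^{x_0}\psi(X_s)\longrightarrow2\psi(x_0)\qquad(s\downarrow0).$$

(b) The proof also gives [BKK, Corollary 2.2]. There one subtracts from the right side of (2) a kernel $\tilde K\ge0$ with $\int_{|x-y|\le r}\tilde K(x,y)\,dy\le\kappa_5r^{-\alpha}$. In (7), $\mathcal E(v)$ becomes $\mathcal E(v)+2\kappa_5r^{-\alpha}\int v^2$. This is controlled by (6) once $\kappa_5r^{-\alpha}$ is added to $T$. Integrating the lower bound over $\eta r<|x-y|<r$, with $\eta$ small, still gives $M\ge cr^{-\alpha}$. So (3) persists, with a constant depending also on $\kappa_5$.

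## 3. Regularity

We now use one more standard fact [FOT, §§4.5, 5.3]. The process is not killed inside $\mathbb R^d$, and for stopping times $\tau$ and $F\ge0$ vanishing on the diagonal,
$$\mathbb E^y\sum_{s\le\tau}F(X_{s-},X_s)=2\,\mathbb E^y\int_0^\tau\!\!\int F(X_s,z)J(X_s,z)\,dz\,ds. \tag{9}$$

Under (1) alone, Theorem 1 with $\alpha=\beta_1$ gives
$$\mathbb P^x(\tau_{B(x,r)}\le t)\le C_rt\qquad(x\notin\mathcal N,\ r\le1). \tag{10}$$
By the strong Markov property, $X$ makes only finitely many successive unit displacements in finite time. Hence $X$ is conservative.

The hypotheses of [BKK, §3] are that, for all $x$ and $r\in(0,1)$,
$$\int_AJ(z,y)\,dy\ge cL(x,r)\quad\text{if } z\in B(x,r/2),\ A\subset B(x,3r),\ |A|\ge\tfrac13|B(x,r)|, \tag{R1}$$
$$L_1(x,ar)\le Ca^{-\sigma}L_1(x,r)\quad\text{if }1<a<1/r, \tag{R2}$$
with $\sigma>0$. Here $L(x,r)$ is formed with an exponent $\alpha$, possibly depending on $(x,r)$, for which (2) holds around $x$. We need (2) only for pairs at distance less than $r$. As is implicit in [BKK], the constants are uniform: $\kappa$ is fixed and $\alpha$ is bounded away from $0$. The constants in Theorem 1 and (3) are then uniform too.

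A function $h$ is *harmonic* in a ball if $h(X_{t\wedge\tau_{B'}})$ is a martingale for each smaller concentric ball $B'$ and q.e. starting point.

**Theorem 3** ([BKK, Theorems 3.1 and 3.5]). *Assume (1), (R1) and (R2). There are $C,\gamma>0$ such that every bounded $h$ harmonic in $B(x_0,R)$, $R\le1$, satisfies*
$$|h(x)-h(y)|\le C(|x-y|/R)^\gamma\|h\|_\infty\qquad\text{for q.e. }x,y\in B(x_0,R/2).$$
*The semigroup $P_t$ maps $L^2$ boundedly into the space $C^\gamma$ of bounded Hölder functions. It has a jointly continuous kernel, Hölder continuous in space.*

*Proof.* We use a version of the oscillation argument of [BL, BK].

**Exit distributions.** Let $r\le\frac12$, $\tau=\tau_{B(x,r/2)}$ and $y\in\overline B(x,r/4)\setminus\mathcal N$. Bounds $T,M$ at radius $r$ give bounds $T+16M,\ 16M$ at radius $r/4$. So Theorem 1 and (3) give $\mathbb P^y(\tau\le t)\le CtL(x,r)$, whence $\mathbb E^y\tau\ge c/L(x,r)$. By (9) and (R1),
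$$\mathbb P^y(X_\tau\in A)\ge c_0>0\quad\text{if $A$ fills at least half of }B(x,3r)\setminus B(x,r). \tag{11}$$

At most one jump of size at least $r$ occurs up to time $\tau$. Thus (9) gives $2\mathbb E^y\int_0^\tau L_1(X_s,r)\,ds\le1$. Combining this with (1), and with (9) and (R2) for jumps of size at least $ar/2$, we get respectively
$$\mathbb E^y\tau\le Cr^{\beta_1},\qquad \mathbb P^y(|X_\tau-x|>ar)\le Ca^{-\sigma}\quad(1\le a\le1/r). \tag{12}$$

**Oscillation.** Fix $x$ and $R\le1$. Suppose that $|w|\le1$ and that, for all $r\le R/2$ and $y$ as above,
$$|w(y)-\mathbb E^yw(X_\tau)|\le2\,\mathbb E^y\tau. \tag{13}$$
We claim that, for suitable constants $H\ge16$ and $0<\gamma\le\min(1,\beta_1)$,
$$\operatorname{osc}_{\overline B(x,s)\setminus\mathcal N}w\le H(s/R)^\gamma\qquad(s>0). \tag{14}$$
This is trivial for $s\ge R/8$. By induction, it suffices to prove it for $s=r/4$, assuming it for all $s\ge r$, where $r\le R/2$.

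Let $Z,Z'$ be independent exit positions from $B(x,r/2)$, for starting points $y,y'\in\overline B(x,r/4)\setminus\mathcal N$. Put
$$Y=r^{-1}\min\bigl\{R,\max\{3r,|Z-x|,|Z'-x|\}\bigr\}\ge1.$$
The induction hypothesis gives $w(Z)-w(Z')\le H(r/R)^\gamma Y^\gamma$. Let $\mu$ be a median of $w$ on the annulus in (11). With probability at least $c_0^2$ we have $w(Z)\le\mu\le w(Z')$. Therefore, by (12) and (13),
$$w(y)-w(y')\le H(r/R)^\gamma\bigl(\mathbb EY^\gamma-c_0^2+C/H\bigr).$$
By (12), $\mathbb EY^\gamma\le1+C\gamma/(\sigma-\gamma)$ for $\gamma<\sigma$. For small $\gamma$ and large $H$, the bracket is at most $4^{-\gamma}$. This proves (14).

**Harmonic functions.** The exit time $\tau'$ from $B(x_0,3R/4)$ is finite a.s., by (1) and (9). So a harmonic $h$ with $|h|\le1$ agrees q.e. with $w=\mathbb E^{\cdot}h(X_{\tau'})$. By the strong Markov property, the left side of (13) vanishes for every $x\in B(x_0,R/2)$. Now apply (14).

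**The heat kernel.** If $|g|\le1$, the strong Markov property also gives (13) for $w=Ug:=\int_0^\infty e^{-t}P_tg\,dt$. Thus $U:L^\infty\to C^\gamma$ is bounded.

By the Fourier transform, the lower bound in (1) gives Nash's inequality
$$\|f\|_2^{2+2\beta_1/d}\le C\bigl(\mathcal E(f)+\|f\|_2^2\bigr)\|f\|_1^{2\beta_1/d}.$$
This implies $\|P_t\|_{L^2\to L^\infty}\le C_t$ [CKS, Theorem 2.1]. The operator $U^{-1}P_{t/2}$ is bounded on $L^2$ by the spectral theorem. Following the idea of [BKK], factor $P_t=U\,P_{t/2}\,(U^{-1}P_{t/2})$ to obtain
$$\|P_tf\|_{C^\gamma}\le C_t\|f\|_2. \tag{15}$$
Hence $P_sf(x)=\langle k_{s,x},f\rangle$ for a bounded Hölder map $x\mapsto k_{s,x}\in L^2$. For $t>2s$, the function $p(t,x,y)=\langle P_{t-2s}k_{s,x},k_{s,y}\rangle$ is a kernel of $P_t$ with the stated continuity. Being continuous, it does not depend on $s$. $\square$

## 4. Convergence

**Theorem 4** ([BKK, Theorem 4.1]). *Let $J_n$ satisfy (1), (R1) and (R2) uniformly in $n$. Suppose that*
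$$\lim_{s\to\infty}\sup_{n,x}\int_{|x-y|\ge s}J_n(x,y)\,dy=0, \tag{16}$$
*and that $\iint\zeta J_n\to\iint\zeta J$ for every continuous $\zeta$ with compact support off the diagonal. Then all the processes have Feller versions. For these, $P^n_tf\to P_tf$ locally uniformly for bounded continuous $f$. Moreover, $\mathbb P_n^x\to\mathbb P^x$ weakly on $D([0,t])$ for every $x$ and $t$.*

These hypotheses follow from those of [BKK].

*Proof.* After a change on a null set, $J$ satisfies (1). Inserting cutoffs $0\le\zeta\le1$ into the forms shows that
$$\mathcal E(a)\le\liminf_n\mathcal E_n(a_n)\quad\text{if continuous functions $a_n$ converge to $a$ locally uniformly.} \tag{17}$$

**The limit equation.** Fix $f\in C_c$ and let $u_n=U_nf$. These functions are bounded in $C^\gamma$, and
$$\mathcal E_n(u_n)+\|u_n\|_2^2=\langle f,u_n\rangle\le\|f\|_2^2. \tag{18}$$
Any subsequence has a further subsequence along which $u_n\to u$ locally uniformly and weakly in $L^2$.

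Let $g$ be Lipschitz with compact support. With a cutoff $\zeta$ inserted, $\mathcal E_n(u_n,g)$ converges to the corresponding part of $\mathcal E(u,g)$. By Cauchy–Schwarz and (18), the omitted part is at most
$$\|f\|_2\Bigl(\iint(1-\zeta)(g(x)-g(y))^2J_n\Bigr)^{1/2}.$$
By (1) and (16), a suitable $\zeta$ makes this uniformly small. The same holds for $J$, by (17). Hence
$$\mathcal E(u,g)+\langle u,g\rangle=\langle f,g\rangle.$$
To conclude that $u=Uf$, we must check that $u\in\mathcal F$.

**The limit lies in $\mathcal F$.** We smooth $u$ with bounded energy; compare [M, §2.1]. Put
$$\Gamma(x)=\int(u_n(x)-u_n(y))^2J_n(x,y)\,dy,\qquad Q(x)=r^{-d}\int_{B(x,r/2)}(u_n(z)-u_n(x))^2dz.$$
Let $z\in B(x,r/2)$. One of the two values $u_n(x),u_n(z)$ differs from $u_n$ by at least $\frac12|u_n(x)-u_n(z)|$ on half of $B(x,r)$. So (R1), with $L$ formed from $J_n$, gives
$$L(x,r)(u_n(x)-u_n(z))^2\le C(\Gamma(x)+\Gamma(z)). \tag{19}$$

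Let $u_n^r=u_n*\phi_r$, where $\phi_r$ is a standard mollifier supported in $B(0,r/4)$. Then $|u_n^r-u_n|^2\le CQ$. Also $|u_n^r(x)-u_n^r(y)|^2\le CQ(x)|x-y|^2/r^2$ when $|x-y|<r/4$. Therefore
$$\mathcal E_n(u_n^r)\le3\mathcal E_n(u_n)+C\int Q(x)\int\Bigl(1\wedge\frac{|x-y|^2}{r^2}\Bigr)J_n(x,y)\,dy\,dx\le C\mathcal E_n(u_n).$$
The last step uses (19) and the bound $CL(x,r)$ for the inner integral, which comes from (3).

By (17), $\mathcal E(u*\phi_r)\le C\|f\|_2^2$. By (1), $u*\phi_r\in W^{1,2}(\mathbb R^d)\subset\mathcal F$. These functions are bounded in the Hilbert space $\mathcal F$ and converge to $u$ in $L^2$ as $r\to0$. Thus $u\in\mathcal F$ and $u=Uf$.

**Semigroups.** By (17) and (18), $\limsup\|u_n\|_2^2\le\langle f,u\rangle-\mathcal E(u)=\|u\|_2^2$. It follows that $U_n\to U$ strongly on $L^2$.

We have $P_t=\varphi(U)$, where $\varphi(s)=e^{t-t/s}$ extends continuously to $[0,1]$. Polynomial approximation gives $P_t^nf\to P_tf$ in $L^2$ for all $f\in L^2$. The bound (15) is uniform in $n$, so the convergence is uniform on $\mathbb R^d$, and $P_t$ also satisfies (15).

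Use the continuous kernels to define all the semigroups everywhere. They preserve $C_0(\mathbb R^d)$, since uniformly continuous $L^2$ functions vanish at infinity. They are strongly continuous there by (10). Since $P_t1=1$ a.e., we have $P_t1\ge P_{s+t}1=P_s1\to1$ everywhere as $s\downarrow0$, and likewise for $P^n_t$. So they are conservative Feller semigroups. Their processes agree with the original ones for q.e. starting point [FOT, Theorem 4.2.8].

For bounded continuous $f$, take $\chi_j\in C_c$ with $0\le\chi_j\uparrow1$. Then
$$|P_t^nf-P_t^n(f\chi_j)|\le\|f\|_\infty(1-P_t^n\chi_j),$$
and likewise for $P_t$. By Dini's theorem, $P_t\chi_j\uparrow1$ locally uniformly. Letting $n\to\infty$ and then $j\to\infty$ gives $P^n_tf\to P_tf$ locally uniformly.

**Processes.** For conservative Feller semigroups, uniform convergence $P_t^nf\to P_tf$ for all $f\in C_0$ and $t\ge0$ implies weak convergence on $D([0,\infty))$ from each starting point [EK, Theorem 4.2.5]. The limit a.s. does not jump at a fixed time $t$, so the convergence also holds on $D([0,t])$. $\square$
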